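\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\id}{\operatorname{id}}

\title{\bfseries Undecidable products of three subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

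\begin{abstract}
We show that membership in a product of three subgroups of a finitely
generated nilpotent group can be undecidable. This answers a question of
K\"onig, Lohrey and Zetzsche. The problem was known to be decidable for
two subgroups and undecidable for four. More precisely, we realize every
recursively enumerable set inside a product of three free abelian
subgroups of a direct power of the Heisenberg group. Moreover, we
construct one triple of finitely generated subgroups of a direct power
of a free group which yields an undecidable product in the same direct
power of every finitely generated solvable group that is not virtually
abelian. Consequently, a finitely generated solvable or linear group is
virtually abelian if and only if all products of three finitely generated
subgroups of its direct powers have decidable membership.
\end{abstract}

\section{Introduction}

The membership problem for a subset \(X\) of a finitely generated group
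asks whether a given word in the generators represents an element of
\(X\). For finitely generated subgroups, it can be undecidable in a
direct product of two free groups \cite{Mihailova}, but it is always
decidable in a polycyclic group. Lennox and Wilson \cite{LW} proved that
even a product \(AB\) of two subgroups of a polycyclic group is closed
in the profinite topology. Since polycyclic groups are finitely
presented, membership in \(AB\) is decidable, uniformly in \(A\) and
\(B\). They also showed that a product of three subgroups of the integral
Heisenberg group \(H\) need not be closed, so this algorithm does not
extend to three factors.

K\"onig, Lohrey and Zetzsche \cite[Theorem~6.6]{KLZ} constructed four
abelian subgroups of a direct power of \(H\) whose product has
undecidable membership. After that theorem, they pointed out the
remaining question: is membership in a product of three subgroups
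decidable in polycyclic groups, or at least in nilpotent groups?
Roman'kov \cite{Romankov} later studied the same problem in nilpotent
groups of class two, again obtaining decidability for two factors and
undecidability for four. For related problems in nilpotent and
abelian-by-cyclic groups, see \cite{Bodart,Dong}.

In this paper, we answer the question negatively. We first give a short
construction with three abelian subgroups of a direct power of \(H\).
We then show that nilpotent subgroups are not needed for this
phenomenon: it occurs in a direct power of every finitely generated
solvable group that is not virtually abelian. The second result rests on
two observations. A system of group equations with subgroup constraints
is a single membership question for a product of three subgroups of a
direct power. Furthermore, multiplication of integers can be described
by systems of this kind whose intended solutions exist already in the
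free group, and which give no false products in suitable metabelian
quotients. Such a system is then correct in every intermediate group.

Throughout, \(F\) is the free group on two letters \(a,t\), and
\(H=\UT_3(\Z)\). We write the elements of \(H\) as
\(h(\xi,\eta,\zeta)\) with \(\xi,\eta,\zeta\in\Z\), so that
\begin{equation}\label{eq:law}
h(\xi,\eta,\zeta)\,h(\xi',\eta',\zeta')
=h(\xi+\xi',\,\eta+\eta',\,\zeta+\zeta'+\xi\eta').
\end{equation}
A homomorphism \(\rho:F\to G\) is applied coordinatewise to direct
powers. A \emph{section} of a group is a quotient of one of its
subgroups. For subgroups \(A,B,C\) of a group, \(ABC\) denotes the image
of the \emph{multiplication map} defined on \(A\times B\times C\).

Our main results are the following two theorems.

\begin{theorem}\label{thm:heis}
Let \(D\subseteq\Z\) be recursively enumerable. Then there exist
\(d\ge1\), free abelian subgroups \(A,B,C\) of \(H^d\), and elements
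\(g_0,g_1\in H^d\) such that
\[
g_0g_1^{\,n}\in ABC\iff n\in D\qquad(n\in\Z).
\]
In particular, there is a fixed product of three abelian subgroups of a
finitely generated torsion-free nilpotent group of class two with
undecidable membership.
\end{theorem}

\begin{theorem}\label{thm:universal}
Let \(D\subseteq\Z\) be recursively enumerable. Then there exist
\(d\ge1\) and finitely generated subgroups \(A,B,C\) of \(F^d\) with the
following property. Let \(G\) be any group having a finitely generated
solvable section that is not virtually abelian. Then there are a
homomorphism \(\rho:F\to G\) and elements \(g_0,g_1\in F^d\) such that
\[
\rho(g_0g_1^{\,n})\in\rho(A)\rho(B)\rho(C)\iff n\in D\qquad(n\in\Z).
\]
\end{theorem}

Take \(D\) nonrecursive, and let \(G\) be polycyclic. If \(G\) is not
virtually abelian, Theorem~\ref{thm:universal} and the theorem of Lennox
and Wilson show that the least number of subgroups of \(G^d\) whose
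product has undecidable membership is exactly three. Here \(d\) does not
depend on \(G\). If \(G\) is virtually abelian, all products of subgroups
in its direct powers have decidable membership; see
Corollary~\ref{cor:dichotomy}.

The plan of the paper is as follows. In Section~\ref{sec:products}, we
relate multiplication maps to systems of equations and prove
Theorem~\ref{thm:heis}. In Section~\ref{sec:arithmetic}, we describe
integer multiplication by such systems, simultaneously in \(F\) and in
three types of metabelian groups. In Section~\ref{sec:sections}, we pass
to other groups by means of sections, prove
Theorem~\ref{thm:universal}, and treat linear, unitriangular and free
nilpotent groups.

\section{Multiplication maps and systems of equations}\label{sec:products}

In this section, we first realize integer solution sets as fibers of
multiplication maps in powers of \(H\). We then give a corresponding
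construction for equations over an arbitrary quotient of \(F\).

We use the Davis--Putnam--Robinson--Matiyasevich theorem
\cite{Matiyasevich} in the following form. For every recursively
enumerable \(D\subseteq\Z\), there is a finite system
\(\mathcal E_D\) of equations of the forms
\begin{equation}\label{eq:skolem}
x_i=1,\qquad x_i+x_j=x_l,\qquad x_ix_j=x_l,
\end{equation}
such that \(n\in D\) if and only if \(\mathcal E_D\) has an integer
solution with \(x_1=n\). One obtains this form from a polynomial equation
by introducing a variable for each intermediate sum and product.

Let \(\ell_1,\ldots,\ell_e:\Z^k\times\Z^k\to\Z\) be linear forms, and set
\(d=k+e\). For \(\mathbf x,\mathbf y\in\Z^k\) and \(\mathbf c\in\Z^e\),
define elements of \(H^d=H^k\times H^e\) by
\begin{align*}
\alpha(\mathbf x,\mathbf y)
&=\bigl((h(x_i,0,-y_i))_{i\le k},\
(h(\ell_j(\mathbf x,\mathbf y),0,0))_{j\le e}\bigr),\\
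\beta(\mathbf x)&=\bigl((h(0,2x_i,0))_{i\le k},\ 1\bigr),\\
\gamma(\mathbf x)&=\bigl((h(-x_i,-2x_i,x_i^2))_{i\le k},\ 1\bigr),\\
g(\mathbf c)&=\bigl(1,\ (h(c_j,0,0))_{j\le e}\bigr).
\end{align*}
By \eqref{eq:law}, all four maps are injective homomorphisms from free
abelian groups. For \(\gamma\), this is the identity
\(x^2+x'^2+2xx'=(x+x')^2\). Let \(A,B,C\) be the images of
\(\alpha,\beta,\gamma\).

The fact that three subgroups of \(H\) can impose a quadratic condition
already underlies the example in \cite{LW}. The use of one copy of \(H\)
for each quadratic term follows \cite{KLZ}, where a commutator, and hence
four factors, produced that term.

\begin{proposition}\label{prop:fiber}
The fiber of the multiplication map \(A\times B\times C\to H^d\) over
\(g(\mathbf c)\) is in bijection with the set of \(\mathbf x\in\Z^k\)
satisfying
\begin{equation}\label{eq:diagonal}
\ell_j(x_1,\ldots,x_k,x_1^2,\ldots,x_k^2)=c_j\qquad(1\le j\le e).
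\end{equation}
\end{proposition}

\begin{proof}
For \(i\le k\), the \(i\)-th coordinate of
\(\alpha(\mathbf x,\mathbf y)\beta(\mathbf x')\gamma(\mathbf x'')\) is
\[
h\bigl(x_i-x_i'',\ 2x_i'-2x_i'',\
2x_ix_i'-2x_ix_i''+(x_i'')^2-y_i\bigr).
\]
It is trivial if and only if \(x_i=x_i'=x_i''\) and \(y_i=x_i^2\). Under
these conditions, the last \(e\) coordinates agree with those of
\(g(\mathbf c)\) exactly when \eqref{eq:diagonal} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
In \(\mathcal E_D\), replace each equation \(x_ix_j=x_l\) by
\[
z-x_i-x_j=0,\qquad z^2-x_i^2-x_j^2-2x_l=0,
\]
with a new variable \(z\), and put the equation \(x_1=n\) in front.
The resulting system has the form \eqref{eq:diagonal}, where \(c_1=n\)
and all other data are independent of \(n\). Apply
Proposition~\ref{prop:fiber} with \(g_0=g(0,c_2,\ldots,c_e)\) and
\(g_1=g(1,0,\ldots,0)\). For the last assertion, take \(D\) nonrecursive.
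\end{proof}

\begin{example}\label{ex:pell}
Take \(k=2\), \(e=1\) and \(\ell_1(\mathbf x,\mathbf y)=y_1-2y_2\). Then
\(A,B,C\) are subgroups of \(H^3\) of ranks \(4,2,2\), and the
factorizations of \((1,1,h(c,0,0))\) correspond to the integer solutions
of \(x_1^2-2x_2^2=c\). There is one factorization for \(c=0\), there are
infinitely many for \(c=1\), and there is none for \(c=3\).
\end{example}

We now turn to arbitrary quotients of \(F\). A \emph{group system}
\(\Sigma\) in variables \(X_1,\ldots,X_n\) is a finite set of conditions
of the forms
\[
X_iX_j=X_l\qquad\text{and}\qquad(X_{i_1},\ldots,X_{i_m})\in P,
\]
where \(P\) is a finitely generated subgroup of \(F^m\). Equations
between longer products of variables are expressed with auxiliary
variables. For a homomorphism \(\rho:F\to G\), a
\emph{\(\rho\)-solution} is a tuple in \(\rho(F)^n\) satisfying all the
conditions, with every \(P\) replaced by \(\rho(P)\). For
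\(\rho=\id_F\), we speak of a \emph{solution in \(F\)}.

\begin{lemma}\label{lem:three}
Let \(\Sigma\) be a group system in \(n\) variables, and let \(r\le n\).
There exist \(d\ge r\) and finitely generated subgroups \(A,B,C\) of
\(F^d\) such that, for every homomorphism \(\rho:F\to G\) and all
\(w_1,\ldots,w_r\in\rho(F)\), the following are equivalent:
\begin{enumerate}
\item[(i)] \((w_1,\ldots,w_r)\) extends to a \(\rho\)-solution of
\(\Sigma\);
\item[(ii)] \((w_1,\ldots,w_r,1,\ldots,1)\in\rho(A)\rho(B)\rho(C)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce three unknowns \(x_i,y_i,z_i\in\rho(F)\) for every variable
\(X_i\). For every subgroup condition \(c\), say
\((X_{i_1},\ldots,X_{i_m})\in P_c\), introduce an unknown
\((p^c_1,\ldots,p^c_m)\in\rho(P_c)\). Consider the equations
\begin{equation}\label{eq:gates}
\begin{aligned}
x_i\cdot1\cdot1&=w_i&&(1\le i\le r),\\
x_i\cdot1\cdot z_i&=1&&(1\le i\le n),\\
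1\cdot y_i\cdot z_i&=1&&(1\le i\le n),\\
x_i\cdot y_j\cdot z_l&=1&&\text{for each condition }X_iX_j=X_l,\\
p^c_j\cdot1\cdot z_{i_j}&=1&&\text{for each \(c\) and }1\le j\le m.
\end{aligned}
\end{equation}
The second and third lines say that \(x_i=y_i=z_i^{-1}\). Given this, the
last two lines can be satisfied exactly when \((x_1,\ldots,x_n)\) is a
\(\rho\)-solution. Hence (i) holds if and only if \eqref{eq:gates} is
solvable.

Let \(d\) be the number of equations in \eqref{eq:gates}. The columns of
first, second and third factors define maps
\[
F^n\times\prod_cP_c\to F^d,\qquad F^n\to F^d,\qquad F^n\to F^d.
\]
Each coordinate of these maps is a projection or is trivial. They are
therefore homomorphisms, and they commute with applying \(\rho\). Their
images \(A,B,C\) are finitely generated. Since no unknown occurs in two
different columns, \eqref{eq:gates} is solvable if and only if (ii)
holds.
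\end{proof}

\section{Free-group realization of arithmetic}\label{sec:arithmetic}

In this section, we construct the group systems to which
Lemma~\ref{lem:three} will be applied. We first translate linear
conditions on Laurent polynomials into group systems, and then use these
conditions to describe multiplication of integers.

Let \(\Lambda=\Z[T^{\pm1}]\). For a quotient ring \(R\) of \(\Lambda\),
write \(\lambda\) for the image of \(T\), and let
\(\Gamma_R=R\rtimes\Z\) be the group with multiplication
\[
(f,m)(f',m')=(f+\lambda^mf',\,m+m').
\]
Define a surjection \(\sigma_R:F\to\Gamma_R\) by \(\sigma_R(a)=(1,0)\)
and \(\sigma_R(t)=(0,1)\). By a \emph{model} we mean a surjection of one
of the following three types:
\begin{enumerate}
\item[(I)] \(\sigma_H:F\to H\), where \(\sigma_H(t)=h(1,0,0)\) and
\(\sigma_H(a)=h(0,1,0)\);
\item[(II)] \(\sigma_R\), where \(R=\Fp[T^{\pm1}]\) for a prime \(p\);
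\item[(III)] \(\sigma_R\), where \(R=\Z[\lambda^{\pm1}]\subset\C\) for a
nonzero algebraic number \(\lambda\) that is not a root of unity.
\end{enumerate}

An \emph{arithmetic system} has integer variables and ring variables. It
consists of finitely many conditions of the forms
\begin{equation}\label{eq:basic}
\begin{gathered}
n=1,\qquad n=n'+n'',\qquad f=n,\\
f=f'+f'',\qquad f'=T^nf,\qquad f'=f(T^2),
\end{gathered}
\end{equation}
where \(n,n',n''\) are integer variables and \(f,f',f''\) are ring
variables. In a \emph{solution over \(R\)}, the integer variables take
values in \(\Z\), the ring variables take values in \(R\), and \(T\) is
read as \(\lambda\). The last condition in \eqref{eq:basic} is called a
\emph{substitution}. Systems containing substitutions will only be
interpreted over \(\Lambda\) and \(\Fp[T^{\pm1}]\). With auxiliary
variables, we can express linear equations with integer coefficients in
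either sort of variable, as well as conditions such as
\(f'=(T^n-1)f\) and \(f\in(T^n-1)^2R\).

\begin{lemma}\label{lem:lift}
For every arithmetic system \(\Xi\), there is a group system whose
variables include a variable \(E\) and a variable \(X_\nu\) for each
variable \(\nu\) of \(\Xi\), with the following properties.
\begin{enumerate}
\item[(a)] Every solution of \(\Xi\) over \(\Lambda\) gives a solution in
\(F\) with \(E=t\) and with \(X_n=t^n\) for all integer variables \(n\).
\item[(b)] Let \(R\) be a quotient of \(\Lambda\) over which \(\Xi\) is
interpreted. In every \(\sigma_R\)-solution with \(E=\sigma_R(t)\), we
have \(X_n=(0,n)\) and \(X_f=(f,0)\) for some solution of \(\Xi\) over
\(R\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take a further variable \(E_0\), constrained to lie in the trivial
subgroup. For each integer variable \(n\) and each ring variable \(f\),
impose
\begin{equation}\label{eq:domains}
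X_n\in\langle t\rangle,\qquad
(X_f,E_0)\in\langle(a,1),(t,t)\rangle.
\end{equation}
Translate the conditions of \(\Xi\) as follows:
\[
\begin{array}{l@{\qquad}l}
n=1&(X_n,E)\in\langle(t,t)\rangle,\\[2pt]
n=n'+n''&X_{n'}X_{n''}=X_n,\\[2pt]
f=n&(X_n,X_f)\in\langle(t,a)\rangle,\\[2pt]
f=f'+f''&(X_{f'},X_{f''},X_f)\in
P_+:=\langle(t,t,t),(a,1,a),(1,a,a)\rangle,\\[2pt]
f'=T^nf&X_nX_f=X_{f'}X_n,\\[2pt]
f'=f(T^2)&(X_f,X_{f'})\in P_2:=\langle(a,a),(t,t^2)\rangle.
\end{array}
\]

For (a), given \(f=\sum_if_iT^i\in\Lambda\), set
\[
[f]=\prod_it^ia^{f_i}t^{-i}\in F,
\]
with the factors in order of increasing \(i\). Put \(X_n=t^n\) and
\(X_f=[f]\). The second subgroup in \eqref{eq:domains} is the graph of
the endomorphism \(a\mapsto1\), \(t\mapsto t\), which kills \([f]\).
Thus \eqref{eq:domains} holds. We have \([n]=a^n\) and
\(t^n[f]t^{-n}=[T^nf]\). The subgroup \(P_2\) is the graph of the
endomorphism \(a\mapsto a\), \(t\mapsto t^2\), which sends \([f]\) to
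\([f(T^2)]\). Finally,
\[
([f'],[f''],[f'+f''])
=\prod_i(t,t,t)^i\,(a,1,a)^{f'_i}(1,a,a)^{f''_i}\,(t,t,t)^{-i}\in P_+.
\]
Hence all the translated conditions hold in \(F\).

For (b), the image of the second subgroup in \eqref{eq:domains} is the
graph of the endomorphism \((f,m)\mapsto(0,m)\) of \(\Gamma_R\). So
\eqref{eq:domains} forces the values to have the forms \(X_n=(0,n)\) and
\(X_f=(f,0)\). The first three lines of the table then give the
corresponding conditions of \(\Xi\), and so does the fifth, because
\((0,n)(f,0)(0,-n)=(\lambda^nf,0)\). The triples
\[
\bigl((f',m),(f'',m),(f'+f'',m)\bigr)\qquad(f',f''\in R,\ m\in\Z)
\]
form a subgroup of \(\Gamma_R^3\) containing the generators of
\(\sigma_R(P_+)\). This treats the fourth line. If substitutions occur,
then \(R\) is \(\Lambda\) or \(\Fp[T^{\pm1}]\), and \(\sigma_R(P_2)\) is
the graph of the endomorphism \((f,m)\mapsto(f(T^2),2m)\). This treats
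the last line.
\end{proof}

We next describe multiplication by arithmetic systems. For integer
variables \(m,n\), we write \(m\preceq n\) for the condition
\[
T^n-1\in(T^m-1)R.
\]
Over \(\Lambda\) and \(\Fp[T^{\pm1}]\), and for \(m\ne0\), this condition
is equivalent to \(m\mid n\), since \(T\) has order \(|m|\) modulo
\(T^m-1\). We shall also use the congruence
\begin{equation}\label{eq:binomial}
u^y-1\equiv y(u-1)\pmod{(u-1)^2},
\end{equation}
which holds in \(\Z[u]\) for \(y\ge0\), and in \(\Z[u^{\pm1}]\) for all
\(y\in\Z\).

The next lemma adapts the method of Denef \cite{Denef} and Pheidas
\cite{Pheidas}, who define multiplication from addition and relations of
the type \(n=p^km\); see also \cite[Section~3.1]{WordEq}. We need a
definition that uses neither disjunctions nor the order of \(\Z\), and
that does not depend on \(p\), so we give the full argument.

\begin{lemma}\label{lem:multII}
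There is an arithmetic system \(\mathcal M_{\mathrm{II}}\) containing
integer variables \(x,y,z\) such that, over \(\Lambda\) and over every
\(\Fp[T^{\pm1}]\), a triple \((x,y,z)\) extends to a solution if and only
if \(z=xy\).
\end{lemma}

\begin{proof}
Let \(R\) be one of these rings. Write \(m\sim n\) for the condition
\[
T^n-T^m=f(T^2)-f\quad\text{for some }f\in R.
\]
We claim that \(m\sim n\) if and only if \(n=2^km\) for some \(k\in\Z\).
If \(n=2^km\) with \(k\ge0\), take \(f=\sum_{0\le i<k}T^{2^im}\). The
case \(k<0\) follows by symmetry. Conversely, let \(\varepsilon\) be the
linear functional on \(R\) that sums the coefficients of the monomials
\(T^j\) with \(j\in2^{\Z}m\). Then
\(\varepsilon(f(T^2))=\varepsilon(f)\) for all \(f\), whereas
\(\varepsilon(T^n-T^m)=-1\) if \(n\notin2^{\Z}m\). This proves the claim.

Next, for integers \(u,q,q'\), consider the conditions
\begin{equation}\label{eq:scaling}
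1\sim u,\qquad 1+4q\sim u+4q',\qquad 1-4q\sim u-4q'.
\end{equation}
They clearly hold if \(u\in\{1,2,4,\ldots\}\) and \(q'=uq\). Conversely,
suppose that they hold. As \(1\pm4q\) is odd, there are \(i,j,k\ge0\)
with \(u=2^k\), \(u+4q'=2^i(1+4q)\) and \(u-4q'=2^j(1-4q)\). Hence
\[
2^{k+1}=2^i(1+4q)+2^j(1-4q).
\]
Suppose that \(r=j-i>0\). Comparing \(2\)-adic valuations gives
\(k+1=i\), so \(4q(2^r-1)=2^r\). The odd number \(2^r-1\) then divides
\(2^r\), which forces \(r=1\) and \(4q=2\), a contradiction. The case
\(i>j\) is symmetric. Thus \(i=j=k\) and \(q'=uq\). We can therefore
express that \(u\) is a power of \(2\), and multiply integer variables by
\(u\) and by \(u-1\).

Let \(\mathcal M_{\mathrm{II}}\) state that \(u\) and \(v\) are powers of
\(2\), that \(u\) is even, that \(s=u-1\), and that
\begin{gather}
2q+1\preceq s\quad\text{and}\quad2q-1\preceq s
\qquad\text{for }q=x,y,z,\label{eq:sizeII}\\
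v-1-sy\in s^2\Z,\qquad(v-1)x-sz\in s^2\Z.\label{eq:congII}
\end{gather}
Suppose that \(z=xy\). Choose \(u=2^k\) with \(k\ge1\) and \(u\equiv1\)
modulo the odd number \((4x^2-1)(4y^2-1)(4z^2-1)\). Choose \(y'\ge0\)
with \(y'\equiv y\pmod s\), and put \(v=u^{y'}\). Then
\eqref{eq:sizeII} holds, and \eqref{eq:congII} follows from
\eqref{eq:binomial}.

Conversely, in any solution \(s\) is odd, hence nonzero. Multiplying the
first expression in \eqref{eq:congII} by \(x\) and subtracting the second
gives \(s\mid z-xy\). Let \(b=\max(|x|,|y|,|z|)\); we may assume
\(b\ge1\). Since \(2b+1\) and \(2b-1\) are coprime, \eqref{eq:sizeII}
gives
\[
|s|\ge4b^2-1>b^2+b\ge|z-xy|.
\]
Therefore \(z=xy\).
\end{proof}

For \(\Lambda\) itself, Dong \cite{Dong} encodes multiplication by
congruences modulo powers of \(T-1\). In a ring of type~(III), the
element \(\lambda-1\) may be a unit. We instead work modulo
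\((\lambda^s-1)^2\) for a large exponent \(s\). To measure this modulus,
we use the following theorem of Gelfond, which is also a consequence of
\cite[Theorem~3.1]{Baker}: if \(\mu\in\C\) is algebraic, \(|\mu|=1\), and
\(\mu\) is not a root of unity, then
\begin{equation}\label{eq:gelfond}
\lim_{s\to+\infty}\frac1s\log|\mu^s-1|=0.
\end{equation}

\begin{lemma}\label{lem:multIII}
There is an arithmetic system \(\mathcal M_{\mathrm{III}}\) without
substitutions, containing integer variables \(x,y,z,K\), with the
following properties.
\begin{enumerate}
\item[(a)] If \(z=xy\) and \(K\) is odd, then \((x,y,z,K)\) extends to a
solution over \(\Lambda\).
\item[(b)] For every ring \(R\) of type~\textup{(III)}, there is an odd
integer \(K_R\) such that every solution over \(R\) with \(K=K_R\)
satisfies \(z=xy\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\mathcal M_{\mathrm{III}}\) have further integer variables \(s,m\).
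It states that \(s\) is odd and that
\begin{gather}
K\preceq s,\qquad2x+1\preceq s,\qquad2y+1\preceq s,\qquad
2z+1\preceq s,\label{eq:sizeIII}\\
\begin{aligned}
T^m-1-(T^s-1)y&\in(T^s-1)^2R,\\
(T^m-1)x-(T^s-1)z&\in(T^s-1)^2R.
\end{aligned}\label{eq:congIII}
\end{gather}
For (a), take \(s=K(2x+1)(2y+1)(2z+1)\) and \(m=sy\), and apply
\eqref{eq:binomial} with \(u=T^s\).

For (b), let \(R=\Z[\lambda^{\pm1}]\) and \(\delta=[\Q(\lambda):\Q]\).
Let \(S\) be the finite set of non-archimedean places \(v\) of
\(\Q(\lambda)\) with \(|\lambda|_v\ne1\), where the absolute values are
normalized as in the product formula. Define a multiplicative function on
\(\Q(\lambda)\) by
\[
\|f\|=\prod_{\iota:\Q(\lambda)\to\C}|\iota(f)|\ \prod_{v\in S}|f|_v.
\]
For \(f\in R\), we have \(|f|_v\le1\) at every non-archimedean place
outside \(S\). The product formula therefore gives \(\|f\|\ge1\) for all
nonzero \(f\in R\). Hence
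\begin{equation}\label{eq:monotone}
\|f\|\le\|f'\|\qquad\text{whenever }f\in R\text{ and }0\ne f'\in fR.
\end{equation}
Moreover, \(\|n\|\le|n|^\delta\) for \(n\in\Z\). Since \(\lambda\) is a
unit of \(R\), we have \(\|\lambda\|=1\), and thus
\(\|\lambda^{-s}-1\|=\|\lambda^s-1\|\).

Treating each factor separately, and using \eqref{eq:gelfond} when
\(|\iota(\lambda)|=1\), we obtain
\[
\lim_{|s|\to\infty}\frac{\log\|\lambda^s-1\|}{|s|}
=\theta:=\sum_\iota\log\max(1,|\iota(\lambda)|)
+\sum_{v\in S}\log\max(1,|\lambda|_v).
\]
If \(\theta=0\), then \(\lambda\) is a nonzero algebraic integer whose
conjugates all have modulus at most \(1\). By Kronecker's theorem it is a
root of unity, which is excluded. Thus \(\theta>0\). Choose \(s_0\ge1\)
such that
\begin{equation}\label{eq:growth}
(20s^2)^\delta<e^{\theta|s|/2}\le\|\lambda^s-1\|\le e^{2\theta|s|}
\qquad\text{for }|s|\ge s_0.
\end{equation}
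Then choose an odd \(K_R\) with \(\|\lambda^{K_R}-1\|>\|\lambda^s-1\|\)
for all \(0<|s|<s_0\).

Consider a solution over \(R\) with \(K=K_R\). As \(s\) is odd,
\(\lambda^s-1\ne0\). By \(K\preceq s\) and \eqref{eq:monotone}, we have
\(|s|\ge s_0\). Every \(q\) with \(q\preceq s\) satisfies
\(|q|\le4|s|\): this is clear if \(|q|<s_0\), and otherwise it follows
from \eqref{eq:monotone} and \eqref{eq:growth}. Since \(|n|\le|2n+1|\)
for every integer \(n\), conditions \eqref{eq:sizeIII} give
\(|x|,|y|,|z|\le4|s|\). Hence \(|z-xy|\le20s^2\), and
\[
\|z-xy\|\le(20s^2)^\delta<\|\lambda^s-1\|.
\]
On the other hand, \eqref{eq:congIII} gives
\((\lambda^s-1)(z-xy)\in(\lambda^s-1)^2R\). Since \(R\) is a domain,
\(z-xy\in(\lambda^s-1)R\). By \eqref{eq:monotone}, this is only possible
if \(z-xy=0\).
\end{proof}

We now combine these lemmas. For \(n,K\in\Z\) and \(d\ge3\), set
\[
w(n,K)=(t^n,t^K,t,1,\ldots,1)\in F^d.
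\]

\begin{proposition}\label{prop:models}
Let \(D\subseteq\Z\) be recursively enumerable, and fix one of the types
\textup{(I)}, \textup{(II)}, \textup{(III)}. There exist \(d\ge3\) and
finitely generated subgroups \(A,B,C\) of \(F^d\) with the following
properties.
\begin{enumerate}
\item[(a)] If \(n\in D\) and \(K\) is odd, then \(w(n,K)\in ABC\).
\item[(b)] For every model \(\sigma\) of the given type, there is an odd
\(K\) such that \(\sigma(w(n,K))\in\sigma(ABC)\) implies \(n\in D\).
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:three}, it suffices to find a group system with the
following two properties. The triple \((t^n,t^K,t)\) extends to a
solution in \(F\) whenever \(n\in D\) and \(K\) is odd. For each model
\(\sigma\) of the given type and a suitable odd \(K\), the image of this
triple extends to a \(\sigma\)-solution only if \(n\in D\).

For types (II) and (III), add an integer variable \(K\) to
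\(\mathcal E_D\). Replace every equation \(x_ix_j=x_l\) by a copy of
\(\mathcal M_{\mathrm{II}}\) or \(\mathcal M_{\mathrm{III}}\),
respectively, using new auxiliary variables for each copy and the same
variable \(K\) throughout. Apply Lemma~\ref{lem:lift} to the resulting
arithmetic system, and list \(X_{x_1},X_K,E\) as the first three
variables. The two properties follow from Lemmas~\ref{lem:multII}
and~\ref{lem:multIII}, with \(K=1\) in type (II) and \(K=K_R\) in
type (III).

For type (I), we use commuting words and exponent sums, an idea of
B\"uchi and Senger \cite{BS}; see \cite{CG} for its use in groups. Take
variables \(X_{x_i}\), \(X_K\) and \(E\), constrained to lie in
\(\langle t\rangle\), and again list \(X_{x_1},X_K,E\) first. Translate
the first two kinds of equations in \eqref{eq:skolem} as in
Lemma~\ref{lem:lift}. Add a variable \(E'\) with
\((E,E')\in\langle(t,a)\rangle\). For each equation \(xy=z\) of
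\(\mathcal E_D\), add a variable \(W\) with
\[
WE'X_x=E'X_xW,\qquad
(W,X_y)\in\langle(a,t),(t,1)\rangle,\qquad
(W,X_z)\in\langle(a,1),(t,t)\rangle.
\]
An integer solution of \(\mathcal E_D\) gives a solution in \(F\), with
\(E'=a\) and \(W=(at^x)^y\).

Conversely, consider a \(\sigma_H\)-solution with \(E=h(1,0,0)\), and
write \(X_{x_i}=h(x_i,0,0)\). Then \(E'=h(0,1,0)\), and the linear
equations of \(\mathcal E_D\) hold. The images of the last two subgroups
are the graphs of the endomorphisms of \(H\) sending
\(h(\xi,\eta,\zeta)\) to \(h(\eta,0,0)\) and to \(h(\xi,0,0)\). Thus
\(W=h(z,y,\zeta)\) for some \(\zeta\). By \eqref{eq:law}, this element
commutes with \(E'X_x=h(x,1,0)\) if and only if \(z=xy\). Hence the
integers \(x_i\) solve \(\mathcal E_D\).
\end{proof}

\section{Extension via sections}\label{sec:sections}

In this section, we transfer the preceding constructions to other groups.
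We first show that the three types of models suffice. Statements of this
kind are well known in the theory of solvable groups
\cite{Groves,Breuillard}; we include a proof of the form that we need.

\begin{lemma}\label{lem:section}
A finitely generated solvable group \(G\) that is not virtually abelian
has a section isomorphic to the target of a model.
\end{lemma}

\begin{proof}
We use induction on the derived length. Let \(M\) be the last nontrivial
term of the derived series. If \(G/M\) is not virtually abelian, the
induction hypothesis applies to it. Otherwise, after passing to a
subgroup of finite index containing \(M\), we may assume that \(G/M\) is
free abelian. Let \(t_1,\ldots,t_r\in G\) lift a basis. Since \(G\) is
finitely generated and \(G/M\) is finitely presented, the abelian group
\(M\) has finitely many generators \(a_j\) as a module over \(\Z[G/M]\).

Let \(J_{ij}\subseteq\Lambda\) be the annihilator of \(a_j\) when \(T\)
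acts by conjugation by \(t_i\). Since \(t_i\) has infinite order modulo
\(M\), we have \(\langle a_j,t_i\rangle\cong\Gamma_{\Lambda/J_{ij}}\).
Suppose that some prime ideal \(\mathfrak p\supseteq J_{ij}\) contains no
element \(T^k-1\) with \(k\ge1\). Then \(\Gamma_R\) is a section of \(G\),
where \(R=\Lambda/\mathfrak p\), and \(\lambda\in R\) is not a root of
unity. If \(R\) has characteristic \(p\), then \(R=\Fp[T^{\pm1}]\),
because all proper quotients of this ring are finite. If \(R\) has
characteristic zero, then either \(R\) is of type (III), or
\(R=\Lambda\) and it has a quotient of type (II). In each case we are
done.

We may thus assume that every prime ideal containing some \(J_{ij}\)
contains an element \(T^k-1\) with \(k\ge1\). There are only finitely
many minimal primes over the ideals \(J_{ij}\). Hence there are
\(k,e\ge1\) with \((T^k-1)^e\in J_{ij}\) for all \(i,j\). As \(\Z[G/M]\)
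is commutative, its ideal \(I=(t_1^k-1,\ldots,t_r^k-1)\) satisfies
\(I^{re}M=0\). The subgroup \(G_0=\langle M,t_1^k,\ldots,t_r^k\rangle\)
has finite index in \(G\). We have \([G_0,G_0]\subseteq M\) and
\([G_0,I^cM]\subseteq I^{c+1}M\) for all \(c\ge0\), so \(G_0\) is
nilpotent.

Let \(N\) be a torsion-free subgroup of finite index in \(G_0\). It is
nonabelian, since \(G\) is not virtually abelian. Choose a noncentral
element \(x\) in the second center of \(N\), and \(y\in N\) with
\([x,y]\ne1\). Then \([x,y]\) is central of infinite order. So there is a
surjection \(H\to\langle x,y\rangle\) that is injective on the center of
\(H\). Every nontrivial normal subgroup of \(H\) meets the center
nontrivially, and hence \(\langle x,y\rangle\cong H\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
For each of the three types \(\tau\), let
\(A_\tau,B_\tau,C_\tau\subseteq F^{d_\tau}\) be given by
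Proposition~\ref{prop:models}. Put \(d=\sum_\tau d_\tau\), and let
\(A,B,C\subseteq F^d\) be the direct products of the \(A_\tau\), the
\(B_\tau\) and the \(C_\tau\), respectively.

By Lemma~\ref{lem:section}, there are a model \(\sigma:F\to\Gamma\) of
some type \(\tau\), a subgroup \(G_1\) of \(G\), and a surjection
\(\pi:G_1\to\Gamma\). As \(F\) is free, there is a homomorphism
\(\rho:F\to G_1\) with \(\pi\circ\rho=\sigma\). Let \(K\) be as in
Proposition~\ref{prop:models}(b). Let \(g_0\) and \(g_1\) have the
components \(w(0,K)\) and \((t,1,\ldots,1)\) in \(F^{d_\tau}\), and
trivial components in the other two blocks. Then \(g_0g_1^{\,n}\) has the
component \(w(n,K)\) in \(F^{d_\tau}\) and is trivial elsewhere. By the
two parts of Proposition~\ref{prop:models},
\begin{align*}
n\in D&\ \Longrightarrow\ g_0g_1^{\,n}\in ABC
\ \Longrightarrow\ \rho(g_0g_1^{\,n})\in\rho(ABC)\\
&\ \Longrightarrow\ \sigma(w(n,K))\in\sigma(A_\tau B_\tau C_\tau)
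\ \Longrightarrow\ n\in D.
\end{align*}
All these conditions are therefore equivalent. Since
\(\rho(ABC)=\rho(A)\rho(B)\rho(C)\), the theorem follows.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
There is an integer \(d\) with the following property. Let \(G\) be a
finitely generated group that is virtually solvable or linear over a
field. Then the following are equivalent:
\begin{enumerate}
\item[(i)] \(G\) is virtually abelian;
\item[(ii)] for every \(m\ge1\), every product of finitely many finitely
generated subgroups of \(G^m\) has decidable membership;
\item[(iii)] every product of three finitely generated subgroups of
\(G^d\) has decidable membership.
\end{enumerate}
\end{corollary}

\begin{proof}
Take \(d\) from Theorem~\ref{thm:universal} for a nonrecursive set \(D\).
Suppose that (i) holds, and let \(L\) be a free abelian normal subgroup
of finite index in \(G^m\). Every subgroup of \(G^m\) is a finite union
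of cosets \(L'g\) with \(L'\) a subgroup of \(L\). Since
\((L'g)(L''g')=L'(gL''g^{-1})gg'\), the same holds for every product of
subgroups. Membership in such a coset is decided by linear algebra over
\(\Z\). This proves (ii), which implies (iii).

Suppose that (i) fails. By the Tits alternative \cite{Tits}, a finitely
generated linear group is virtually solvable or contains a copy of \(F\),
and in the latter case it has \(H\) as a section. Thus \(G\) has a
finitely generated solvable section that is not virtually abelian, and
(iii) fails by Theorem~\ref{thm:universal}.
\end{proof}

\begin{corollary}\label{cor:nilpotent}
There is a product of three subgroups with undecidable membership in
\(\UT_n(\Z)\) for all sufficiently large \(n\), and in the free nilpotent
group \(N_{r,c}\) of rank \(r\) and class \(c\) for all but finitely many
pairs \((r,c)\) with \(r,c\ge2\).
\end{corollary}

\begin{proof}
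Take \(A,B,C\subseteq H^d\) from Theorem~\ref{thm:heis} for a
nonrecursive set \(D\). Suppose that a subgroup \(G_1\) of a polycyclic
group maps onto \(H^d\). The preimages of \(A,B,C\) are finitely
generated, and their product is the preimage of \(ABC\). Lifting \(g_0\)
and \(g_1\) shows that this product has undecidable membership. It thus
suffices to find \(H^d\) as a section of each group in question.

The group \(H^d\) embeds block diagonally in \(\UT_n(\Z)\) for
\(n\ge3d\), and it is a quotient of \(N_{r,c}\) for \(r\ge2d\) and
\(c\ge2\). For small ranks, recall that the graded Lie algebra over
\(\Q\) of the lower central series \((\gamma_kF)\) is free of rank two.
Choose \(k\) and elements \(x_1,\ldots,x_{2d}\in\gamma_kF\) that are
linearly independent modulo \(\gamma_{k+1}F\). By the Shirshov--Witt
theorem \cite[Chapter~2]{Reutenauer}, every subalgebra of a free Lie
algebra over a field is free. The subalgebra generated by the classes of
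the \(x_i\) has abelianization of dimension \(2d\), so it is free of rank
\(2d\). Hence the commutators \([x_i,x_j]\) with \(i<j\) are linearly
independent modulo \(\gamma_{2k+1}F\). The \(x_i\) therefore define a
homomorphism \(N_{2d,2}\to N_{2,2k}\) that is injective on the center,
and hence injective. Since \(N_{r,c}\) maps onto \(N_{2,2k}\) for
\(r\ge2\) and \(c\ge2k\), only finitely many pairs \((r,c)\) remain.
\end{proof}

\begin{remark}\label{rem:ABA}
In a finitely generated nilpotent group of class two, three distinct
subgroups are necessary, since membership in \(ABA\) is decidable.
Indeed, \(x\mapsto[x,g]\) is a homomorphism to the center. Hence
\(AgA=gA_g\), where \(A_g=A[A,g]\) is a subgroup whose generators can be
computed from \(g\). Now \(g\in ABA\) if and only if \(B\) meets \(AgA\),
that is, if and only if \(g\in BA_g\). This is decidable by \cite{LW}.
\end{remark}

\begin{remark}\label{rem:powers}
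One cannot take \(d=1\) in Corollary~\ref{cor:dichotomy}. A product of
finitely generated subgroups is a rational subset, and membership in
rational subsets is decidable in \(H\) \cite{Bodart}, in
\((\Z/p\Z)\wr\Z\) \cite{LSZ}, and in the Baumslag--Solitar group
\(\Z[1/2]\rtimes\Z\) \cite{CCZ}. These groups are targets of models of
types (I), (II) and (III), respectively. We have not determined the least
possible value of \(d\).
\end{remark}

\end{document}
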